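\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[british]{babel}
\usepackage[breaklinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fct}[thm]{Fact}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{qst}[thm]{Question}
\newtheorem{exm}[thm]{Example}

\renewcommand{\theenumi}{\textnormal{(\roman{enumi})}}
\renewcommand{\labelenumi}{\theenumi}

\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Aut}{Aut}

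\begin{document}

\title{Definability of groups in metric structures beyond $\aleph_0$-stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We show that in an arbitrary continuous theory a type-definable group is
  definable if and only if its local index is less than the continuum.
  This contains Ben Yaacov's theorem for $\aleph_0$-stable theories.
  Higher up in the stability hierarchy we prove the following.
  \begin{enumerate}
  \item In a superstable theory the local index is bounded, simple
    type-definable groups are definable, and an abelian type-definable group
    in a discrete sort has bounded index in a definable group.
  \item There are a metabelian type-definable group in a superstable theory,
    and an abelian one in a stable theory, which embed in no definable group,
    even with parameters and imaginaries.
    This answers a question of Ben Yaacov in the negative.
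  \end{enumerate}
\end{abstract}

\maketitle

\section*{Introduction}

The groups produced by model theoretic constructions, such as stabilisers and
connected components, tend to be merely type-definable.
In a stable theory of classical first order logic this does little harm.
By theorems of Poizat and Hrushovski \cite[Theorems~5.17 and~5.18]{Poi}, such a
group is contained in a definable group and is an intersection of definable
subgroups of it.

In continuous logic a closed set is called definable when the distance to it is
a definable predicate, and such sets can be scarce.
Ben Yaacov \cite[Theorem~4.1]{BY} proved that nevertheless, in an
$\aleph_0$-stable continuous theory, all type-definable groups are definable.
He left open whether either half of the classical theorem holds for stable
continuous theories, and he singled out, after \cite[Theorem~3.20]{BY}, the
problem of whether a type-definable group must be contained in a definable one.
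The half concerning intersections was refuted by Hanson.

\begin{exm}[Hanson \cite{Han}]
  \label{exm:Hanson}
  The structure $(\bQ,+,\cos,\sin)$, with the discrete metric, has a
  superstable theory.
  In a saturated model, the subgroup given by $\cos x = 1$, $\sin x = 0$ is not
  an intersection of definable subgroups.
\end{exm}

This group does lie in a definable group, where it has index $2^{\aleph_0}$, and
to our knowledge the containment problem has remained open.

In this paper we replace $\aleph_0$-stability in Ben Yaacov's theorem with a
condition which is necessary as well as sufficient, and we settle the
containment problem.
The condition concerns the \emph{local index} of a group $G$, which counts the
mutually distant cosets of $G$ lying arbitrarily near $G$ in the logic topology.
We show that, in any theory, $G$ is definable exactly when its local index is
less than $2^{\aleph_0}$.
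The containment problem has a negative answer, already for superstable theories.

In Section~\ref{sec:Nbhd} we extend the group operations approximately to
neighbourhoods of $G$ and define the local index.

In Section~\ref{sec:Main} we prove the criterion (Theorem~\ref{thm:Main}).
The idea of translating $G$ approximately by nearby elements comes from
\cite{BY}.
We combine it with the usual counting of types along a tree, and need neither
Morley ranks nor invariant metrics.

In Section~\ref{sec:Superstable} we turn to superstable theories, where the local
index is bounded.
We deduce that connected groups which are normally generated by a small set, and
all simple groups, are definable (Theorem~\ref{thm:Simple}).
We also show that an abelian group in a discrete sort has bounded index in a
definable group (Theorem~\ref{thm:Abelian}).
Here we pass to a Lie quotient through the logic topology, following the method
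of Hrushovski \cite{Hru}.

In Section~\ref{sec:Examples} we construct two groups, both in discrete sorts,
which embed in no definable group.
One is abelian in a stable theory (Theorem~\ref{thm:StableEx}) and the other is
metabelian in a superstable theory (Theorem~\ref{thm:SuperstableEx}).
Thus neither superstability nor commutativity can be dropped from
Theorem~\ref{thm:Abelian}.
We have not been able to decide whether discreteness can.
The device of putting real-valued predicates on a discrete group is that of
Example~\ref{exm:Hanson}; see also \cite{CP}.

\medskip

We use continuous logic as in \cite{BU}, and generic types as in \cite{BYStab}.
Metrics are bounded by $1$, sorts may be imaginary, and definitions may use
parameters.
Until Section~\ref{sec:Examples} we work in a monster model of a complete theory
$T$, and \emph{small} and \emph{bounded} refer to its degree of saturation.
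Recall that $T$ is \emph{$\kappa$-stable} if type spaces over sets of size
$\kappa$ have metric density character at most $\kappa$, and \emph{superstable}
if this holds for all large enough $\kappa$.

\section{Neighbourhoods of a type-definable group}
\label{sec:Nbhd}

Let $G$ be a group with identity $e$, type-definable over $A$ in a sort $S$.
No group structure is given on $S$.

\subsection{Approximate operations}

A \emph{neighbourhood} of $G$ is a set $\{x \colon \psi(x) \leq \delta\}$, where
$\delta > 0$ and $\psi$ is an $A$-definable predicate vanishing on $G$.
Neighbourhoods form a small, downward directed family with intersection $G$.
By compactness, a type-definable condition (over any small set) which fails for
all tuples from $G$ fails for all tuples from some neighbourhood.

\begin{fct}[{\cite[Fact~1.7]{BY}}]
  \label{fct:Def}
  The group $G$ is definable if and only if for every $\eps > 0$ some
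  neighbourhood of $G$ lies within distance $\eps$ of $G$.
\end{fct}

As in \cite[Lemma~1.23]{BY}, fix an $A$-definable predicate $\varphi(x,y,z)$ which
equals $d(xy,z)$ when $x,y \in G$, and satisfies $\inf_z \varphi(x,y,z) = 0$ for
all $x,y$.
Call $z$ a \emph{value} of $xy$ if $\varphi(x,y,z) = 0$, and a
\emph{$\delta$-value} if $\varphi(x,y,z) \leq \delta$.
Do the same for $x^{-1}$.
Values and $\delta$-values of a bracketed group word are defined by induction,
each occurrence of an operation being evaluated separately.
Values always exist, being a value is a type-definable relation, and on $G$ the
only value is the true one.

\begin{lem}
  \label{lem:Transfer}
  \begin{enumerate}
  \item Given a neighbourhood $U$ and a word $t$, there is a neighbourhood $V$
    such that all values of $t$ on tuples from $V$ lie in $U$.
  \item Suppose that an implication $\bigwedge_{k<m} s_k = t_k \to s = t$ between
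    words holds in $G$, where $m = 0$ is allowed.
    For every $\eps > 0$ there are $\delta > 0$ and a neighbourhood $U$ such
    that, for all tuples from $U$ and all $\delta$-values of these words,
    \[
      d(s_k,t_k) \leq \delta \text{ for all } k < m
      \quad \Longrightarrow \quad d(s,t) < \eps.
    \]
  \end{enumerate}
\end{lem}
\begin{proof}
  Introduce a variable for each occurrence of a subword.
  If (i) fails for $U = \{\psi \leq \delta\}$, compactness yields a tuple in $G$
  with $\psi(t) \geq \delta$.
  If (ii) fails, it yields a tuple in $G$ with $s_k = t_k$ for all $k$ and
  $d(s,t) \geq \eps$.
  Both are absurd.
\end{proof}

\subsection{The local index}

For $x,x' \in S$ let
\[
  \theta(x,x') = \inf \bigl\{ d(z,G) \colon z \text{ a value of } x^{-1}x' \bigr\}.
\]
By saturation the condition $\theta(x,x') \leq \eps$ holds exactly when
$d(z,g) \leq \eps$ for some value $z$ and some $g \in G$, so it is
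type-definable.

\begin{dfn}
  We say that $x$ and $x'$ are \emph{$\eps$-apart} if $\theta(x,x') > \eps$ and
  $\theta(x',x) > \eps$.
  The \emph{local index} of $G$ is \emph{less than $\kappa$} if for every
  $\eps > 0$ some neighbourhood of $G$ contains no family $(x_i)_{i<\kappa}$ of
  pairwise $\eps$-apart elements.
  It is \emph{bounded} if this holds for some small $\kappa$.
\end{dfn}

\begin{lem}
  \label{lem:Theta}
  For every $\eps > 0$ there are $\delta > 0$ and a neighbourhood $U$ such that
  the following hold whenever $x,x',y,y' \in U$, $z$ is a value of $xy$ and $z'$
  is a value of $x'y'$.
  \begin{enumerate}
  \item If $x = x'$ then $\theta(z,z') \geq \theta(y,y') - \eps$.
  \item If $y,y' \in G$ and $\theta(z,z') \leq \delta$ then
    $\theta(x,x') \leq \eps$.
  \item If $d(x,x') \leq \delta$ then $\theta(x,x') \leq \eps$.
  \item If $d(x,G) > \eps$ then $e$ and $x$ are $\delta$-apart.
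  \end{enumerate}
\end{lem}
\begin{proof}
  Apply Lemma~\ref{lem:Transfer} to the following, with $g$ ranging over $G$.
  For (i), use $(xy)^{-1}(xy') = y^{-1}y'$.
  For (ii), use $(xy)^{-1}(x'y') = g \to x^{-1}x' = (yg)y'^{-1}$.
  For (iii), use $x = x' \to x^{-1}x' = e$.
  For (iv), use $e^{-1}x = g \to x = g$ and $x^{-1}e = g \to x = g^{-1}$.
\end{proof}

\section{The main theorem}
\label{sec:Main}

Cosets which occur arbitrarily near $G$ can be multiplied together infinitely
often, and the product remembers each factor.

\begin{lem}
  \label{lem:Tree}
  Let either $\kappa = \kappa^* = 2$, or let $\kappa$ be an infinite cardinal
  bounding the number of neighbourhoods of $G$ and $\kappa^* = (2^\kappa)^+$.
  Suppose that the local index of $G$ is not less than $\kappa^*$.
  Then there is $r > 0$ such that every neighbourhood $U$ contains
  $\kappa^{\aleph_0}$ pairwise $r$-apart elements whose types, over some set of
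  size at most $\kappa + \aleph_0$, are at pairwise distance at least $r$.
\end{lem}
\begin{proof}
  Fix $\eps > 0$ such that every neighbourhood contains $\kappa^*$ pairwise
  $\eps$-apart elements.
  Let $\delta$ and $U_*$ be given by Lemma~\ref{lem:Theta} for $\eps$.
  By item (iii) of that lemma, after shrinking $U_*$, there is
  $0 < r \leq \delta/2$ such that $\theta(y,y') > \delta/2$ implies
  $d(y,y') > r$ on $U_*$.

  We construct neighbourhoods
  $U_0 \supseteq V_0 \supseteq U_1 \supseteq V_1 \supseteq \cdots$, starting with
  any $U_0 \subseteq U \cap U_*$.
  Given $U_n$, choose $V_n \subseteq U_n$ such that all values of products of two
  elements of $V_n$ lie in $U_n$, and such that Lemma~\ref{lem:Theta}(i) holds on
  $V_n$ with error $2^{-n-2}\delta$.
  Take $\kappa^*$ pairwise $\eps$-apart elements of $V_n$.
  If $x,x'$ are two of them, then by Lemma~\ref{lem:Theta}(ii) all values of $xy$
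  and $x'y'$ are $\delta$-apart for $y,y' \in G$.
  By compactness the same holds for $y,y'$ in some neighbourhood, depending on
  the pair.
  For infinite $\kappa$ the Erd\H{o}s--Rado theorem,
  $(2^\kappa)^+ \to (\kappa^+)^2_\kappa$, gives a subfamily of size $\kappa$ on
  which this neighbourhood is constant.
  In either case we obtain $x_{n,i} \in V_n$ for $i < \kappa$, and
  $U_{n+1} \subseteq V_n$, such that
  \begin{equation}
    \label{eq:Split}
    \text{values of $x_{n,i}\,y$ and $x_{n,j}\,y'$ are $\delta$-apart for
      $i \neq j$ and $y,y' \in U_{n+1}$.}
  \end{equation}

  Let $B$ consist of all the $x_{n,i}$ and of the countably many parameters
  occurring in $\varphi$ and in the $U_n$.
  For $s \in \kappa^\omega$ let $Y_s$ be the set of first terms of sequences
  $(y_n)$ such that, for all $n$, $y_n \in U_n$ and $y_n$ is a value of
  $x_{n,s(n)}\,y_{n+1}$.
  It is type-definable over $B$.
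  It is non-empty by compactness, since a finite such sequence can be built
  backwards from $y_m = e$.

  Suppose that $s$ and $t$ first differ at $m$, and let $(y_n)$, $(y'_n)$ be
  sequences for $s$, $t$ respectively.
  Then $y_m$ and $y'_m$ are $\delta$-apart by \eqref{eq:Split}, and the choice of
  the $V_n$ gives
  \[
    \theta(y_0,y'_0) \geq \theta(y_m,y'_m) - \sum_{n<m} 2^{-n-2}\delta
    > \delta/2,
  \]
  and likewise for $\theta(y'_0,y_0)$.
  So $y_0$ and $y'_0$ are $r$-apart and $d(y_0,y'_0) > r$.
  It remains to pick one element in each $Y_s$.
\end{proof}

\begin{thm}
  \label{thm:Main}
  For a type-definable group $G$ in an arbitrary continuous theory, the following
  are equivalent.
  \begin{enumerate}
  \item $G$ is definable.
  \item The local index of $G$ is less than $2$.
  \item The local index of $G$ is less than $2^{\aleph_0}$.
  \end{enumerate}
  If they fail, there is $r > 0$ such that every neighbourhood of $G$ realises,
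  over some countable set, $2^{\aleph_0}$ types at pairwise distance at least $r$.
\end{thm}
\begin{proof}
  Assume (i) and let $\eps > 0$.
  Some neighbourhood $U$ lies within $\eps$ of $G$, and for some neighbourhood
  $V$ all values of $x^{-1}x'$ with $x,x' \in V$ lie in $U$.
  Then no two elements of $V$ are $\eps$-apart, which gives (ii).
  Clearly (ii) implies (iii).

  If (i) fails then, by Fact~\ref{fct:Def}, there is $\eps > 0$ such that every
  neighbourhood contains some $x$ with $d(x,G) > \eps$.
  By Lemma~\ref{lem:Theta}(iv), (ii) fails.
  Lemma~\ref{lem:Tree} with $\kappa = 2$ now shows that (iii) fails, and gives
  the last assertion.
\end{proof}

\begin{cor}
  Suppose that $G$ has a neighbourhood whose space of types over each countable
  set has metric density character less than $2^{\aleph_0}$.
  Then $G$ is definable.
\end{cor}

In an $\aleph_0$-stable theory every neighbourhood qualifies, so we recover
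\cite[Theorem~4.1]{BY}.
By Example~\ref{exm:Hanson}, the cardinal $2^{\aleph_0}$ in
Theorem~\ref{thm:Main} cannot be increased.

\section{Superstable theories}
\label{sec:Superstable}

Throughout this section $T$ is superstable.

\begin{prp}
  \label{prp:Bounded}
  Every type-definable group has bounded local index.
\end{prp}
\begin{proof}
  Take $\kappa$ of cofinality $\omega$, bounding the number of neighbourhoods,
  such that $T$ is $\kappa$-stable.
  Since $\kappa^{\aleph_0} > \kappa$, Lemma~\ref{lem:Tree} shows that the local
  index is less than $(2^\kappa)^+$.
\end{proof}

\subsection{Normally generated groups}

We recall the following from \cite{BYStab} (see also
\cite[Facts~3.18 and~3.19]{BY}).
The group $G$ has a smallest type-definable subgroup $G^0$ of bounded index, which
is normal, and $G$ is \emph{connected} if $G = G^0$.
A connected group has a unique generic type over each $B \supseteq A$.
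If $g$ is generic over $Bh$, where $h \in G$, then $g^{-1}$, $gh$ and $hg$ are
generic over $B$.
In particular every element of $G$ is a product of two generics over $B$.

Write $g^x$ for the word $x^{-1}(gx)$.

\begin{lem}
  \label{lem:Normal}
  Let $G$ be connected and $\eps > 0$.
  There is a neighbourhood $U$ such that for $x \in U$ and $g \in G$ all values
  of $g^x$ lie within $\eps$ of $G$.
\end{lem}
\begin{proof}
  Let $\delta$ and $U_1$ be given by Lemma~\ref{lem:Transfer} for $\eps$ and the
  implication
  \[
    g^x = k \wedge g'^{\,x} = k' \to (gg')^x = kk'.
  \]
  It is enough to find $U \subseteq U_1$ such that, for $x \in U$ and every $g$
  generic over $Ax$, some value of $g^x$ lies within $\delta$ of $G$.
  This condition on $g$ is type-definable over $Ax$, so we need only check it for
  one generic.

  By Proposition~\ref{prp:Bounded} there are a small $\kappa$ and a neighbourhood
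  $U_2$ without $\kappa$ pairwise $\delta/2$-apart elements.
  Choose $U \subseteq U_1$ such that values of products of two elements of $U$
  lie in $U_2$, and such that $(gx)^{-1}(g'x) = (g^{-1}g')^x$ holds on $U$ up to
  $\delta/2$.
  Given $x \in U$, choose for $i < \kappa$ an element $g_i$ generic over
  $Axg_{<i}$, and a value $z_i$ of $g_ix$.
  Then $\theta(z_i,z_j) \leq \delta/2$ for some $i \neq j$.
  So the values of $(g_i^{-1}g_j)^x$ lie within $\delta$ of $G$, and
  $g_i^{-1}g_j$ is generic over $Ax$.
\end{proof}

\begin{thm}
  \label{thm:Simple}
  Let $G$ be a type-definable group in a superstable theory.
  Suppose that one of the following holds.
  \begin{enumerate}
  \item $G$ is connected, and the conjugates of some small set $C \subseteq G$
    generate a metrically dense subgroup.
  \item $G$ has no proper non-trivial metrically closed normal subgroup.
  \end{enumerate}
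  Then $G$ is definable.
\end{thm}
\begin{proof}
  Assume (i), with $C = C^{-1}$, and let $\eps > 0$.
  Multiplication is uniformly continuous on $G$, so there is $\delta > 0$ such
  that moving both factors by at most $\delta$ moves the product by at most
  $\eps$.
  A generic over $AC$ lies within $\delta$ of some product
  $c_1^{u_1} \cdots c_m^{u_m}$ with $c_i \in C$ and $u_i \in G$.
  For fixed $c_1,\ldots,c_m$ this is a type-definable condition over $AC$, so it
  holds of all generics over $AC$.
  Setting $c_{m+i} = c_i$ and $t(\bar x) = c_1^{x_1} \cdots c_{2m}^{x_{2m}}$, we
  find that every element of $G$ is within $\eps$ of $t(\bar u)$ for some
  $\bar u$ in $G$.

  Apply Lemma~\ref{lem:Transfer} to
  $\bigwedge_i c_i^{x_i} = g_i \to t(\bar x) = g_1 \cdots g_{2m}$, and then
  Lemma~\ref{lem:Normal}.
  We obtain $0 < \eta < \eps$ and a neighbourhood $V = \{\psi \leq \eta\}$ such
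  that all $\eta$-values of $t(\bar x)$, for $\bar x$ in $V$, lie within $\eps$
  of $G$.

  Introduce a variable for each subword of $t$, with $z$ standing for $t$ itself.
  Form the maximum of $d(y,z) - \eps$, of the $\psi(x_i)$, and of the predicates
  whose vanishing says that each operation in $t$ is assigned a value.
  Its infimum over all variables except $y$ is a definable predicate of $y$ which
  vanishes on $G$, so it is less than $\eta$ on some neighbourhood $U$.
  Each $y \in U$ is then within $2\eps$ of an $\eta$-value of $t(\bar x)$ with
  $\bar x$ in $V$, hence within $3\eps$ of $G$.
  By Fact~\ref{fct:Def}, $G$ is definable.

  Assume (ii).
  If $G^0$ is trivial then $G$ has a definable subgroup of bounded index, and is
  definable by \cite[Proposition~2.2]{BY}.
  Otherwise $G = G^0$, and (i) holds with $C = \{c\}$ for any $c \neq e$.
\end{proof}

\begin{rmk}
  Stability would not suffice, even in classical logic.
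  If $K$ is a saturated, separably closed, imperfect field of characteristic $p$,
  then $\mathrm{PGL}_2(\bigcap_n K^{p^n})$ is simple and type-definable but not
  definable.
\end{rmk}

\subsection{Abelian groups}

Call a sort \emph{discrete} if its metric takes values in $\{0,1\}$.

\begin{fct}
  \label{fct:Local}
  Let $O$ be a locally compact commutative local group.
  There are $m \geq 0$, a compact symmetric neighbourhood $P$ of $0$, and a
  continuous map $\xi$ from $P$ onto the closed ball of radius $100$ for the
  $\ell^1$ norm $|{\cdot}|$ on $\bR^m$, with the following properties.
  The set $\{|\xi| < 100\}$ is open in $O$, and if $|\xi(p)| + |\xi(p')| \leq 100$
  then $p + p' \in P$ and $\xi(p+p') = \xi(p) + \xi(p')$.
  Also $\xi(-p) = -\xi(p)$.
\end{fct}
\begin{proof}
  By \cite[Theorem~1.1]{DG}, some restriction of $O$ is a restriction of a
  topological group $L$.
  Passing to an open subgroup, we may take $L$ to be locally compact abelian.
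  By the structure theory of such groups \cite[\S24]{HR}, $L$ has arbitrarily
  small compact subgroups $K$ for which $L/K$ is a Lie group.
  Compose $L \to L/K$ with the logarithm, restrict to the preimage of a small
  ball, and rescale.
\end{proof}

\begin{thm}
  \label{thm:Abelian}
  Let $G$ be an abelian type-definable group in a discrete sort of a superstable
  theory.
  Then $G$ embeds definably, with bounded index, in a definable abelian group.
\end{thm}
\begin{proof}
  We write $G$ additively, and call a subset of $S$ \emph{open} if its complement
  is type-definable.
  Since $S$ is discrete, Lemma~\ref{lem:Transfer} yields exact equalities.
  So on a small enough neighbourhood $U$ sums and negatives have unique values,
  and any finitely many prescribed identities of abelian groups hold.
  In particular we may assume that $x - y \in G$ is a type-definable equivalence
  relation on $U$, compatible with sums and negatives.
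  By Proposition~\ref{prp:Bounded} we may also assume that it has boundedly many
  classes.

  Let $\pi \colon U \to Q$ be the quotient map.
  Give $Q$ the compact Hausdorff logic topology, whose closed sets are those with
  type-definable preimage.
  Choose an open set $V$ with $G \subseteq V \subseteq U$, on which sums and
  negatives take their values in $U$.
  The classes contained in $V$ form an open neighbourhood of $0 = \pi(G)$, whose
  open subsets have open preimages in $S$.
  Sums and negatives induce continuous maps there, so some neighbourhood of $0$ in
  $Q$ is a locally compact commutative local group.
  Apply Fact~\ref{fct:Local}, write $\xi$ also for $\xi \circ \pi$, and for
  $t \leq 100$ let
  \[
    X_t = \{ x \in \pi^{-1}(P) \colon |\xi(x)| \leq t \}.
  \]
  These sets are type-definable, and for $t < t'$ there is an open set between
  $X_t$ and $X_{t'}$.
  If the norms $|\xi(x_i)|$ of finitely many elements add up to at most $100$,
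  then all their partial sums lie in $X_{100}$.
  Their sum is therefore independent of order and bracketing, which justifies the
  computations below.

  Let $\Lambda = \frac{1}{m+1}\bZ^m$, so that every point of $\bR^m$ is within $1$
  of $\Lambda$.
  Lift the standard basis of $\Lambda$ along $\xi$, and for $k \in \Lambda$ with
  $|k| \leq 50$ let $a(k)$ be the corresponding integer combination of the lifts.
  For $x,y \in X_{10}$ put $x \sim y$ if $y = x + a(k)$ for some $k$, necessarily
  with $|k| \leq 20$.
  This is an equivalence relation, every class meets $X_1$, and it is compatible
  with sums and negatives of elements of $X_5$.
  Hence $X_1/{\sim}$ is an abelian group.
  As $\xi$ vanishes on $G$, the natural homomorphism $G \to X_1/{\sim}$ is
  injective, and its image has bounded index because $Q$ is small.

  It remains to realise $X_1/{\sim}$ as a definable set.
  Let $\beta$ be a definable predicate equal to $1$ on $X_1$ and to $0$ outside
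  $X_2$.
  On $X_3 \times S$ consider the partial definable predicate
  \[
    \Phi(x,z) = \beta(z) \max_{k \in \Lambda,\ |k| \leq 5}
    \bigl( 1 - d(z, x + a(k)) \bigr).
  \]
  It equals $\beta(z)$ if $z \in X_2$ and $z \sim x$, and $0$ otherwise.
  Extend it to a total definable predicate \cite[Proposition~1.16]{BY}, and let
  $c(x)$ be the canonical parameter of $\Phi(x,\cdot)$.
  For $x,y \in X_3$ we have $c(x) = c(y)$ if and only if $x \sim y$.
  Thus $H = c(X_1)$ equals $c(X_3)$.
  If $\psi$ is a definable predicate equal to $0$ on $X_1$ and to $1$ outside
  $X_3$, then
  \[
    d(h,H) = \inf_x \min \bigl( 1, d(h,c(x)) + \psi(x) \bigr),
  \]
  so $H$ is definable.
  The graph $\{(c(x),c(y),c(x+y)) \colon x,y \in X_1\}$ of its group law is
  type-definable, and the restriction of $c$ to $G$ is the required embedding.
\end{proof}

\section{Groups contained in no definable group}
\label{sec:Examples}

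\subsection{Supports of imaginaries}

Both examples will belong to classes of structures with discrete home sorts which
are closed under ultrapowers.
Every model embeds elementarily in an ultrapower of a given one, and ultrapowers
can be made as saturated as we like, so we may work inside these classes.

In both examples $G$ is type-definable without parameters.
Suppose that $f \colon G \to H$ is a definable homomorphism to a definable group.
Then $f$ and $H$ are defined over a countable set $C$ of real elements, and make
sense in every elementary extension.
Since $H$ is definable, $H(\cM^\cU)$ is the ultrapower of $H(\cM)$.
We always equip $H$ with the bi-invariant metric $\sup_{u,v \in H} d(uxv,uyv)$,
which is definable and uniformly equivalent to the original one
\cite[Lemma~3.2 and Proposition~3.13]{BY}.

\begin{lem}
  \label{lem:Support}
  For every $\eta > 0$ there is $n \geq 1$ with the following property.
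  In any model $\cM \supseteq C$, for every $y \in H(\cM)$, there is a real
  $n$-tuple $b$ such that $d(\sigma y,y) \leq \eta$ for all
  $\sigma \in \Aut(\cM/Cb)$.
\end{lem}
\begin{proof}
  We may assume that $H$ lies in the completed quotient of a countable product of
  home sorts by a definable pseudo-metric (see the normal form for imaginaries in
  \cite{Han}).
  By uniform equivalence it is enough to treat the metric of that sort.
  By uniform continuity there is $n$ such that two sequences which agree in the
  first $n$ places have classes within $\eta/3$.
  Let $b$ be the first $n$ terms of a sequence whose class is within $\eta/3$ of
  $y$.
\end{proof}

In particular each $y \in H(\cM)$ has a \emph{support}, that is, a countable real
set $C' \supseteq C$ such that $\Aut(\cM/C')$ fixes $y$.

\subsection{A stable abelian example}

Consider the following data.
\begin{enumerate}
\item A Boolean ring $\cB$ with a finitely additive measure
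  $\mu \colon \cB \to [0,\infty)$ which is strictly positive and unbounded, such
  that every element has subelements of every smaller measure.
\item An $\bF_2$-vector space $V$ and a linear surjection $\chi \colon V \to \cB$
  with infinite kernel.
  We write $|v| = \mu(\chi(v))$.
\item An infinite set $J$ disjoint from $V$.
\end{enumerate}
For instance, $\cB$ may consist of the subsets of $\bR$ of finite measure, modulo
null sets.
The associated structure $\cM$ has universe $\{v \in V \colon |v| < 1\} \cup J$,
the discrete metric, and two predicates.
The first is $\beta$, equal to $1 - |v|$ at $v \in V$ and to $0$ on $J$.
The second is $R(x,y,z)$, equal to $\beta(x)\beta(y)\beta(z)$ if $x,y,z \in V$ and
$x + y = z$, and to $0$ otherwise.
The group $G = \ker \chi$ is defined by $\beta = 1$, and its addition by $R = 1$.

An ultrapower of $\cM$ has the same form.
The new $V$ consists of the classes in $V^\cU$ of sequences on which $|{\cdot}|$
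is bounded, the new $\cB$ of the bounded sequences in $\cB$ modulo those whose
measure tends to $0$ along $\cU$, and the new $J$ is the zero set of $\beta$.

\begin{thm}
  \label{thm:StableEx}
  The theory of $\cM$ is stable, and the abelian type-definable group $G$ admits
  no definable embedding in a definable group.
\end{thm}
\begin{proof}
  Consider linear isomorphisms $V_0 \to V_1$ between finite subspaces of $V$ which
  preserve $|{\cdot}|$.
  Since $2 \cdot 1_p 1_q = 1_p + 1_q - 1_{p+q}$ for $p,q \in \cB$, such a map
  induces a measure-preserving isomorphism between the finite rings generated by
  $\chi(V_0)$ and $\chi(V_1)$.
  Given $v \notin V_0$, we can extend the latter to $\chi(v)$ by (i), and lift the
  image of $\chi(v)$ to some $v' \notin V_1$ by (ii).
  So these maps, together with finite partial permutations of $J$, form a
  back-and-forth system, and are elementary on $\cM$.

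  Let $B \subseteq \cM$, and let $V_B$ be the span of $B \cap V$.
  The elements of $J \setminus B$ all have the same type over $B$.
  The type of $x \in V \setminus V_B$ is determined by the function
  $v \mapsto |x+v|$ on $V_B$.
  This function is in turn determined by $|x|$ and the orthogonal projection of
  $1_{\chi(x)}$, in $L^2(\mu)$, to the closed span of the $1_{\chi(v)}$ with
  $v \in V_B$.
  Hence there are at most $(|B|+2)^{\aleph_0}$ types over $B$, and the theory is
  stable.

  Suppose that $f \colon G \to H$ is a definable embedding over $C$.
  Let $\Theta(x,h)$ be a $C$-definable predicate extending $d(f(x),h)$.
  By compactness and injectivity there is $0 < r < 1$ such that, for $x,x' \in V$
  with $|x|,|x'| \leq r$ and for $h,h' \in H$,
  \begin{equation}
    \label{eq:Inj}
    \Theta(x,h) \leq r, \quad \Theta(x',h') \leq r, \quad d(h,h') \leq r
    \qquad \Longrightarrow \qquad x = x'.
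  \end{equation}
  As $H$ is definable, so is the predicate $\inf_{h \in H} \Theta(x,h)$, and it
  vanishes on $G$.
  So it is less than $r$ whenever $|x| \leq \delta$, for some
  $0 < \delta \leq r$.

  There are infinitely many elements $x$ with $|x| = \delta$ and pairwise disjoint
  $\chi(x)$.
  Passing to a regular ultrapower, we may assume that there is such a family
  $(x_\alpha)_{\alpha < \omega_2}$.
  Choose $h_\alpha \in H$ with $\Theta(x_\alpha,h_\alpha) \leq r$, and a support
  $C_\alpha$ of $h_\alpha$.
  An element of $\cB$ meets only countably many $\chi(x_\alpha)$.
  The free set theorem \cite{Haj} says that if a countable subset of $\omega_2$ is
  assigned to each $\alpha < \omega_2$, then there are $\aleph_2$ indices none of
  which belongs to the set assigned to another.
  So we may assume that $\chi(x_\alpha)$ is disjoint from $\chi(v)$ for all
  $v \in C_{\alpha'} \cap V$ with $\alpha' \neq \alpha$.

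  Let $n$ be given by Lemma~\ref{lem:Support} for $\eta = r$, let $N > n/\delta$,
  and let $b$ be the $n$-tuple attached to $y = h_1 h_2 \cdots h_N$.
  The sets $\chi(v)$, for $v \in b \cap V$, have total measure at most $n$, so they
  fail to cover some $\chi(x_i)$ with $1 \leq i \leq N$.
  Therefore $x_i$ is not in the span of the elements of $V$ occurring in $b$ or in
  the $C_j$ with $j \neq i$.
  Take a linear form $\ell$ vanishing on that span with $\ell(x_i) = 1$, and a
  non-zero $g \in G$ with $\ell(g) = 0$.
  The map $v \mapsto v + \ell(v)g$, extended by the identity on $J$, is an
  automorphism $\sigma$ of $\cM$.
  It fixes $C$, $b$ and every $h_j$ with $j \neq i$, and it moves $x_i$.
  By bi-invariance and \eqref{eq:Inj},
  \[
    d(\sigma y,y) = d(\sigma h_i,h_i) > r,
  \]
  contrary to the choice of $b$.
\end{proof}

\subsection{A superstable example}

In the proof of Theorem~\ref{thm:Abelian} we wound the real directions near $G$
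into circles.
To prevent this we now let such a direction act faithfully.
Consider the following data.
\begin{enumerate}
\item A torsion-free divisible abelian group $\Gamma$, written multiplicatively,
  a surjective homomorphism $\chi \colon \Gamma \to (\bR,+)$, and $a \in \Gamma$
  with $\chi(a) = 1$.
\item An infinite-dimensional vector space $W$ over the fraction field $F$ of the
  group ring $\bQ[\Gamma]$.
\end{enumerate}
The associated structure $\cM$ has two discrete sorts, the groups
$\Gamma/\langle a \rangle$ and $(W,+)$, and one further predicate
\[
  R(\alpha,v,w) = \max \Bigl( \{0\} \cup
  \bigl\{ 1 - |\chi(\gamma)| \colon \gamma \in \alpha,\ \gamma v = w \bigr\} \Bigr).
\]
The kernel of $\chi$ maps isomorphically onto the subgroup of
$\Gamma/\langle a \rangle$ defined by $R(\alpha,0,0) = 1$, and its action on $W$
is defined by $R = 1$.
So
\[
  G = (\ker \chi) \ltimes W
\]
is a metabelian type-definable group.
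Every $F$-linear automorphism of $W$, extended by the identity on the other sort,
is an automorphism of $\cM$.

An ultrapower $\cM^\cU$ has the same form.
Let $\Gamma' \subseteq \Gamma^\cU$ consist of the classes of sequences on which
$\chi$ is bounded, and let $\chi'$ be the limit of $\chi$.
Then $\Gamma'/\langle a \rangle = (\Gamma/\langle a \rangle)^\cU$.
The ring $\bQ[\Gamma']$ embeds in $F^\cU$, so its fraction field $F'$ is a
subfield of $F^\cU$, and $W^\cU$ is an $F'$-vector space.
The formula for $R$ passes to the limit, since only two consecutive lifts of
$\alpha$ can contribute to it.

\begin{thm}
  \label{thm:SuperstableEx}
  The theory of $\cM$ is superstable, and no definable homomorphism from $G$ to a
  definable group is injective on $W$.
  In particular, $G$ is not contained in a definable group.
\end{thm}
\begin{proof}
  Let $\kappa \geq 2^{\aleph_0}$, let $\cM$ be $\kappa^+$-saturated, and let
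  $B \subseteq \cM$ have size $\kappa$.
  Fix an $F$-basis $\cE$ of $W$.
  Choose a divisible subgroup $\Gamma_0 \ni a$ with $\chi(\Gamma_0) = \bR$, and a
  subset $\cE_0 \subseteq \cE$, both of size at most $\kappa$, such that $B$ lies
  in the union of $\Gamma_0/\langle a \rangle$ and the span of $\cE_0$ over the
  fraction field of $\bQ[\Gamma_0]$.
  Then $\Gamma_0$ has a complement inside $\ker \chi$, with a $\bQ$-basis $\cG$.
  Permutations of $\cG$ and of $\cE \setminus \cE_0$ induce automorphisms of $\cM$
  over $B$, acting semilinearly on $W$.
  A finite tuple involves only finitely many members of $\cG$ and $\cE$, so there
  are at most $\kappa$ orbits of finite tuples.
  Hence the theory is $\kappa$-stable.

  Now suppose that $f \colon G \to H$ is a $C$-definable homomorphism which is
  injective on $W$.
  Passing to an ultrapower, we may assume that $W$ has uncountable dimension.
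  By compactness there is $r > 0$ such that $d(f(v),f(v')) \geq r$ for distinct
  $v,v' \in W$.
  Let $\eta = r/10$, let $n$ be given by Lemma~\ref{lem:Support}, and let
  $\eps = \eta/n$.
  Fix a non-principal ultrafilter $\cU$ on the positive integers.

  \medskip
  \emph{Step 1.
    There are $x \in \Gamma$ with $\chi(x) > 0$ and $h \in H$ such that}
  \begin{equation}
    \label{eq:Conj}
    d \bigl( h f(v) h^{-1}, f(xv) \bigr) \leq \eps
    \qquad \text{for all } v \in W.
  \end{equation}
  The sequence $(a^{1/k})_k$ represents an element of $\ker \chi'$, hence of
  $G(\cM^\cU)$.
  Since $H$ is definable, its image under $f$ is represented by a sequence $(h_k)$
  in $H(\cM)$.
  If \eqref{eq:Conj} failed for every pair $(a^{1/k},h_k)$, say at $v_k$, then the
  element $(v_k)$ of $W^\cU$ would show that $f$ is not a homomorphism in
  $\cM^\cU$.

  Fix such $x$ and $h$, and enlarge $C$ to a support of $h$.

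  \medskip
  \emph{Step 2.
    For every $N \geq 1$ there is $y_N \in H$ such that}
  \begin{equation}
    \label{eq:Power}
    d \bigl( y_N f(v) y_N^{-1}, f(x^N v) \bigr) \leq 4\eta
    \qquad \text{for all } v \in W.
  \end{equation}
  The point is that the error does not grow with $N$.
  For $u \in W^{N+1}$ let
  \[
    Y(u) = f(u_0) \, h \, f(u_1) \, h \cdots h \, f(u_N).
  \]
  Let $e_0,\ldots,e_N$ be the standard basis of $F^{N+1}$, and let
  $p_j = e_j - x e_{j-1}$ for $1 \leq j \leq N$.
  For $t \in W$, replacing $u$ with $u + p_j t$ amounts to replacing the $j$th
  occurrence of $h$ with $f(xt)^{-1} h f(t)$.
  By \eqref{eq:Conj} and bi-invariance,
  \begin{equation}
    \label{eq:Move}
    d \bigl( Y(u + p_j t), Y(u) \bigr) \leq \eps
    \qquad \text{for all } u \in W^{N+1},\ t \in W.
  \end{equation}

  Choose $w = (w_0,\ldots,w_N)$ linearly independent over the $F$-span of
  $C \cap W$.
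  Set $y_N = Y(w)$, and let $b$ be the $n$-tuple attached to $y_N$ by
  Lemma~\ref{lem:Support}.
  Let $E$ be the $F$-span of $C \cap W$, $b \cap W$ and $w$, and fix
  $v \in W \setminus E$.
  Consider the $F$-linear forms $\ell$ on $W$ which vanish on $C \cap W$, on
  $b \cap W$ and at $v$.
  The vectors $\ell(w) = (\ell(w_0),\ldots,\ell(w_N))$ make up a subspace $K$ of
  $F^{N+1}$.
  Its codimension is at most $n$, because without the conditions coming from $b$
  we would get all of $F^{N+1}$.
  For each such $\ell$, the transvection $t \mapsto t + \ell(t)v$ is an
  automorphism of $\cM$ fixing $Cb$, and it sends $y_N$ to $Y(w + \ell(w)v)$.
  Therefore
  \begin{equation}
    \label{eq:Kernel}
    d \bigl( Y(w + qv), y_N \bigr) \leq \eta \qquad \text{for all } q \in K.
  \end{equation}

  Now let
  \[
    p = \sum_{j=1}^N x^{N-j} p_j = e_N - x^N e_0.
  \]
  The images of $p_1,\ldots,p_N$ in $F^{N+1}/K$ span a space of dimension at most
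  $n$.
  So we can write $p = q + \sum_{j \in I} c_j p_j$ with $q \in K$, $c_j \in F$ and
  $|I| \leq n$.
  Using \eqref{eq:Kernel} once and \eqref{eq:Move} at most $n$ times, we get
  \[
    d \bigl( Y(w + pv), y_N \bigr) \leq \eta + n\eps = 2\eta.
  \]
  But $Y(w + pv) = f(x^N v)^{-1} y_N f(v)$.
  This proves \eqref{eq:Power}, with $2\eta$ in place of $4\eta$, for
  $v \notin E$.
  Every vector is a sum of two vectors outside $E$, and \eqref{eq:Power} follows by
  bi-invariance.

  \medskip
  \emph{Step 3.}
  Let $y \in H(\cM^\cU)$ and $\tau \in F^\cU$ be the classes of $(y_N)_N$ and
  $(x^N)_N$.
  By \eqref{eq:Power},
  \begin{equation}
    \label{eq:Limit}
    d \bigl( y f(v) y^{-1}, f(\tau v) \bigr) \leq 4\eta
    \qquad \text{for all } v \in W^\cU.
  \end{equation}
  We claim that $\tau \notin F'$.
  Otherwise, for $\cU$-almost all $N$, we would have $x^N Q_N = P_N$ with
  $P_N,Q_N$ non-zero elements of $\bQ[\Gamma]$, all of whose monomials $\gamma$
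  satisfy $|\chi(\gamma)| \leq c$ for a constant $c$.
  This forces $N\chi(x) \leq 2c$, which is false for large $N$.

  Let $C' \subseteq \cM^\cU$ be a support of $y$.
  The space $W^\cU$ has uncountable dimension over $F^\cU$, so there is $v$ outside
  the $F^\cU$-span of $C' \cap W^\cU$.
  Since $\tau \notin F'$, the vectors $v$ and $\tau v$ are $F'$-linearly
  independent over the $F'$-span of $C' \cap W^\cU$.
  Hence some $F'$-linear automorphism $\sigma$ of $W^\cU$ fixes $C' \cap W^\cU$ and
  $v$, but moves $\tau v$.
  It defines an automorphism of $\cM^\cU$ which fixes $y f(v) y^{-1}$.
  By \eqref{eq:Limit}, this element is within $4\eta$ of both $f(\tau v)$ and
  $f(\sigma(\tau v))$.
  As $8\eta < r$, this contradicts the choice of $r$.
\end{proof}

The one case which our positive and negative results on containment leave
undecided among abelian groups is the following.

\begin{qst}
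  Does every abelian type-definable group in a superstable theory, in a sort which
  need not be discrete, embed in a definable group?
  Can the index be taken to be bounded?
\end{qst}

\end{document}
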